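# Short proofs of the Clementino–Hofmann completeness theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clementino and Hofmann proved that a quantale V is a Lawvere-complete (T,V)-category under suitable hypotheses. They also proved that Lawvere completeness means weak sobriety for topological spaces and Cauchy completeness for quasi-uniform spaces. We derive these theorems from one elementary observation: an adjunction is representable as soon as it has a limit at each point. The proofs use no dual categories, tensor products, presheaves or minimal Cauchy filters. The proof that V is complete also needs fewer hypotheses than the original.

## 1. Introduction

### Results

Following Lawvere [L], a generalized category is called *complete* if every adjoint pair of bimodules into it comes from a functor. We reprove the completeness theorems of Clementino and Hofmann [CH], using the numbering of the arXiv version. All definitions are recalled below.

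**Theorem A.** *Let V be a commutative unital quantale, and let (T,e,m) be a monad on Set with a lax extension to V-matrices. Let ξ: TV → V be a map with ξe = 1, and put a = hom·ξ. Suppose that*
$$Ta\cdot m^\circ=\xi^\circ\cdot\hom\cdot\,\xi. \tag{H}$$
*Then (V,a) is a Lawvere-complete (T,V)-category.*

**Theorem B.** *A topological space is Lawvere-complete if and only if every irreducible closed subset is the closure of a point. An approach space is Lawvere-complete if and only if every irreducible closed variable set is representable.*

**Theorem C.** *A quasi-uniform space is Lawvere-complete if and only if it is Cauchy-complete.*

Theorems B and C are Theorems 5.3, 5.4 and 6.4 of [CH]. Theorem A contains their Theorem 3.4, which assumes (H) and, in addition, that:

- T1 = 1, and T and m satisfy the Beck–Chevalley condition;
- V is constructively completely distributive;
- the extension and the T-algebra structure ξ are the canonical ones;
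- ⊗ is a homomorphism of T-algebras.

### Previous proofs

In [CH], the proofs of Theorems A and B first reduce to adjunctions with a one-point domain (§§2.6–2.7). They then describe bimodules as V-valued functors on two tensor products, one of which involves a dual (T,V)-category (Theorem 3.3). Completeness of V takes a further three-step calculation. Theorem C uses a one-point reduction and a correspondence between adjunctions and minimal Cauchy filters (§6.3).

The later treatments I know obtain such results within larger theories.

- For strict topological theories with T1 = 1, Hofmann and Tholen [HT1] use the Yoneda embedding to identify completeness with an injectivity property.
- Hofmann [H2] and Clementino and Hofmann [CH2] relate injectivity to cocompleteness without assuming T1 = 1. They use presheaf categories and a Yoneda lemma.
- Hofmann and Stubbe [HS] identify completeness with sobriety by means of generalized frames.
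- For the ultrafilter monad and suitable V, Hofmann and Reis [HR] prove completeness of V-categorical compact Hausdorff spaces.

### What is new

The contribution is the method of proof, together with the weaker hypotheses of Theorem A. Lemma 1 recognizes a representing functor on an arbitrary domain from two pointwise inequalities. It follows directly from the definitions and does not even need Kleisli composition to be associative. It replaces both the one-point reduction and Theorem 3.3 of [CH], along with the constructions on which they rest. For V, one of its two inequalities holds by definition and the other takes one line.

Several ingredients are familiar. Lemma 1 adapts the argument for uniqueness of adjoints. For V-categories, compare [CH, Lemma 1.2] and [HT2, Proposition 2.6]. The supremum in §4 is the usual weighted colimit in V, and it also occurs in the proof in [CH]. The conjugate p♯ in §5 is a form of Isbell conjugation, used similarly in [CH, §5.4] and [HT1].

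Sections 2–4 contain the entire proof of Theorem A and rely on no outside result. Theorems B and C use the axiom of choice, as in [CH].

## 2. Definitions

Let V be a complete lattice with a commutative monoid structure (⊗,k) and an operation hom such that u⊗v ≤ w if and only if v ≤ hom(u,w).

A *matrix* r: X ⇸ Y is a map X×Y → V. Matrices are ordered pointwise, and composition and transposition are given by
$$(sr)(x,z)=\bigvee_y r(x,y)\otimes s(y,z),\qquad r^\circ(y,x)=r(x,y).$$
A map f is regarded as the matrix with value k on its graph and ⊥ elsewhere. A point of X is regarded as a map 1 → X. Since 1 ≤ f°f and ff° ≤ 1, we have
$$fr\le s\iff r\le f^\circ s,\qquad rf^\circ\le s\iff r\le sf. \tag{1}$$

A *lax extension* of the monad (T,e,m), as in [CH, §2.1], assigns to each r: X ⇸ Y a matrix Tr: TX ⇸ TY. The assignment is monotone, agrees with T on maps, and satisfies
$$T(r^\circ)=(Tr)^\circ,\qquad Ts\cdot Tr\le T(sr),\qquad er\le Tr\cdot e.$$
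We will not need the remaining axiom, m·TTr ≤ Tr·m. For a map f we have T(rf) = Tr·Tf, because
$$T(rf)\le T(rf)\cdot Tf^\circ\cdot Tf\le T(rff^\circ)\cdot Tf\le Tr\cdot Tf.$$

Write $\dot x=e(x)$. For r: TX ⇸ Y put
$$\hat r=Tr\cdot m^\circ:\ TX ⇸ TY,$$
so that the Kleisli composite s∗r of [CH] is $s\hat r$. The unit laws of the monad give $e_{TX}\le m^\circ$ and $Te_X\le m^\circ$. Hence
$$er\le\hat r,\qquad T(re)\le\hat r. \tag{2}$$

A *(T,V)-category* (X,a) is a set X with a matrix a: TX ⇸ X such that 1 ≤ ae and $a\hat a\le a$. A *functor* f: (Y,b) → (X,a) is a map with b ≤ f°a·Tf.

An *adjunction* φ ⊣ ψ from (Y,b) to (X,a) consists of matrices φ: TY ⇸ X and ψ: TX ⇸ Y that satisfy the bimodule laws
$$a\hat\varphi\le\varphi,\qquad \varphi\hat b\le\varphi,\qquad \psi\hat a\le\psi,\qquad b\hat\psi\le\psi,$$
and the unit and counit inequalities
$$b\le\psi\hat\varphi,\qquad \varphi\hat\psi\le a.$$
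A functor f: (Y,b) → (X,a) *represents* the adjunction if φ = a·Tf and ψ = f°a. The category (X,a) is *Lawvere-complete* if every adjunction from any (Y,b) to (X,a) is represented by a functor.

Evaluating the unit at $(\dot y,y)$ gives
$$k\le\bigvee_{\mathfrak x\in TX}\hat\varphi(\dot y,\mathfrak x)\otimes\psi(\mathfrak x,y). \tag{3}$$
The counit and (2) give φeψ ≤ a, that is,
$$\psi(\mathfrak x,y)\otimes\varphi(\dot y,x)\le a(\mathfrak x,x). \tag{4}$$

## 3. Limits represent adjunctions

Call x ∈ X a *limit* of the adjunction φ ⊣ ψ *at* y ∈ Y if, for all $\mathfrak x\in TX$,
$$\psi(\mathfrak x,y)\le a(\mathfrak x,x)\qquad\text{and}\qquad \hat\varphi(\dot y,\mathfrak x)\le\hat a(\dot x,\mathfrak x). \tag{5}$$

**Lemma 1.** *Let f: Y → X be a map such that f(y) is a limit at y for every y. Then f is a functor and represents the adjunction.*

*Proof.* Put x = f(y). Substituting each inequality of (5) in turn into (3) gives
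$$k\le(a\hat\varphi)(\dot y,x)\le\varphi(\dot y,x),\qquad k\le(\psi\hat a)(\dot x,y)\le\psi(\dot x,y).$$
Thus f ≤ φe and f° ≤ ψe. By (2), it follows that $Tf\le\hat\varphi$ and $Tf^\circ\le\hat\psi$. Therefore
$$a\cdot Tf\le a\hat\varphi\le\varphi,\qquad\qquad \varphi\cdot Tf^\circ\le\varphi\hat\psi\le a,$$
$$f^\circ a\le\psi ea\le\psi\hat a\le\psi,\qquad\qquad f\psi\le\varphi e\psi\le a.$$
By (1), the first row says that φ = a·Tf and the second that ψ = f°a. Finally, f is a functor because
$$b\le\psi\hat\varphi=f^\circ a\hat\varphi\le f^\circ\varphi=f^\circ a\cdot Tf.\qquad∎$$

## 4. Proof of Theorem A

Here $a(\mathfrak v,v)=\hom(\xi\mathfrak v,v)$, and (H) says that $\hat a(\mathfrak u,\mathfrak v)=\hom(\xi\mathfrak u,\xi\mathfrak v)$. The pair (V,a) is a (T,V)-category, since ae = hom ≥ 1 and
$$a\hat a=\hom\cdot\,\xi\xi^\circ\cdot\hom\cdot\,\xi\le\hom\cdot\hom\cdot\,\xi\le a.$$

Given an adjunction φ ⊣ ψ from (Y,b) to (V,a) and a point y ∈ Y, put
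$$s=\bigvee_{\mathfrak v\in TV}\xi\mathfrak v\otimes\psi(\mathfrak v,y). \tag{6}$$
By the definition of s, we have $\psi(\mathfrak v,y)\le a(\mathfrak v,s)$. By (4), we have $s\otimes\varphi(\dot y,v)\le v$ for all v ∈ V. Since $k\le a(\mathfrak v,\xi\mathfrak v)$, it follows that
$$\hat\varphi(\dot y,\mathfrak v)\le(a\hat\varphi)(\dot y,\xi\mathfrak v)\le\varphi(\dot y,\xi\mathfrak v)\le\hom(s,\xi\mathfrak v)=\hat a(\dot s,\mathfrak v).$$
So s is a limit at y, and Lemma 1 applies to the map y ↦ s. ∎

## 5. Proof of Theorem B

Let T be the ultrafilter monad, extended by
$$Tr(\mathfrak x,\mathfrak y)=\bigwedge_{A\in\mathfrak x,\ B\in\mathfrak y}\ \bigvee_{x\in A,\ y\in B}r(x,y).$$
Theorem B refers to two standard identifications. For V = 2, the (T,V)-categories are the topological spaces, with a the convergence relation [B]. For V = ([0,∞],≥,+,0), they are the approach spaces [CH1]. We treat both cases together.

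We use two facts about ultrafilters. First, T1 = 1. Second, $m(\mathfrak Y)=\dot y$ forces $\mathfrak Y=e(\dot y)$, because $\{y\}\in m(\mathfrak Y)$ means that $\{\dot y\}\in\mathfrak Y$.

Fix a space (X,a). For p: 1 ⇸ X, let p♯: TX ⇸ 1 be the largest matrix q with pq ≤ a. Explicitly,
$$p^\sharp(\mathfrak x)=\bigwedge_x\hom(p(x),a(\mathfrak x,x)).$$
Call p

- *closed* if a·Tp ≤ p;
- *irreducible* if 1 ≤ p♯·Tp;
- *principal* if $p=a(\dot x,-)$ for some x ∈ X.

**Proposition 2.** *(X,a) is Lawvere-complete if and only if every irreducible closed p is principal.*

*Proof.* Suppose that X is complete. Let p be irreducible and closed, and put q = p♯. Since p ≤ aep ≤ a·Tp,
$$p\hat q\le a\cdot T(pq)\cdot m^\circ\le a\hat a\le a,\qquad\text{and also}\qquad pq\hat a\le a\hat a\le a.$$
The first chain is the counit inequality for p ⊣ q. By maximality of q, the two chains give $\hat q\le q$ and $q\hat a\le q$, so q is a bimodule. Closedness says that p is a bimodule, and irreducibility is the unit inequality. Thus p ⊣ q is an adjunction from the one-point space. It is represented by some point x, so $p=a\cdot Tx=a(\dot x,-)$.

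Conversely, take an adjunction φ ⊣ ψ from any (Y,b) and a point y ∈ Y. Put p = φey, that is, $p=\varphi(\dot y,-)$. The two facts about ultrafilters give
$$\hat\varphi ey=T\varphi\cdot e_{TY}\,e_Y\,y=T\varphi\cdot T(ey)=Tp.$$
So p is closed, because $a\hat\varphi\le\varphi$. By (4) we have ψ(–,y) ≤ p♯, so p is irreducible by (3). Hence p = aex for some x.

Now $k\le p(x)=\varphi(\dot y,x)$, so (4) gives the first inequality of (5). The second follows from (2):
$$\hat\varphi ey=Tp=T(ae)\cdot Tx\le\hat a\,ex.$$
Thus x is a limit at y. Choose a limit for each y and apply Lemma 1. ∎

It remains to read off the three conditions in each case.

**Topological spaces.** Here p is a subset A of X, and Tp is the set of ultrafilters containing A. The set p♯ consists of the ultrafilters that converge to every point of A.

- The matrix p is closed exactly when every limit of an ultrafilter containing A lies in A. This says that A is closed.
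- It is irreducible exactly when some ultrafilter contains A and all the open sets meeting A. Equivalently, these sets have the finite intersection property. This says that A is nonempty and that any two open sets meeting A intersect within A, which is irreducibility of A.
- It is principal exactly when $A=\{z:\dot x\to z\}=\overline{\{x\}}$ for some x.

**Approach spaces.** In this paragraph we use the usual order on [0,∞]. The *variable sets* of [CH, §5.4] are the families of sublevel sets $A_u=\{x:p(x)\le u\}$ of functions p: X → [0,∞]. As there, put
$$d(A,x)=\inf\{a(\mathfrak x,x):A\in\mathfrak x\},$$
$$\mathcal A_v=\{\mathfrak x: a(\mathfrak x,x)\le u+v\text{ for all }u\text{ and all }x\in A_u\}.$$
Then $Tp(\mathfrak x)=\inf\{u:A_u\in\mathfrak x\}$ and $\mathcal A_v=\{\mathfrak x:p^\sharp(\mathfrak x)\le v\}$.

- Closedness says that $p(x)\le u+d(A_u,x)$ for all u and x. Equivalently, $d(A_u,x)\le v$ implies $x\in A_{u+v}$.
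- Irreducibility says that $\inf_{\mathfrak x}\,(Tp(\mathfrak x)+p^\sharp(\mathfrak x))=0$. Equivalently, for every u > 0 some ultrafilter in $\mathcal A_u$ contains $A_u$.
- Being principal says that, for some x, we have $A_v=\{z:a(\dot x,z)\le v\}$ for all v.

These are the definitions of closed, irreducible and representable variable sets in [CH]. Theorem B follows. ∎

## 6. Proof of Theorem C

As in [CH, §6.2], an arrow X ⇸ Y is now a possibly improper filter of relations from X to Y. The composite of two arrows is generated by the composites of their members, and R ≤ S means S ⊆ R. Relations, and in particular maps, are identified with principal filters. The rules (1) still hold.

A quasi-uniformity on X is an arrow A: X ⇸ X with 1 ≤ A and AA ≤ A. Functors, adjunctions and Lawvere completeness are defined as in §2, with T the identity. The functors are the uniformly continuous maps.

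Regard a pair of filters (F,G) on X as arrows F: X ⇸ 1 and G: 1 ⇸ X. The definitions of [CH, §6.1] then read as follows.

- The pair is *Cauchy* if 1 ≤ FG and GF ≤ A. That is, every member of F meets every member of G, and every entourage contains a product F₀×G₀ with F₀ ∈ F and G₀ ∈ G.
- It *converges* to x if F ≤ x°A and G ≤ Ax. That is, {z : z u x} ∈ F and {z : x u z} ∈ G for every entourage u.
- The space is *Cauchy-complete* if every Cauchy pair converges.

Suppose that (X,A) is Lawvere-complete, and let (F,G) be a Cauchy pair. Then AG and FA are bimodules, and
$$1\le FG\le(FA)(AG),\qquad (AG)(FA)\le AAA\le A.$$
So AG ⊣ FA is an adjunction, represented by some point x. Hence G ≤ AG = Ax and F ≤ FA = x°A, and the pair converges to x.

Conversely, suppose that (X,A) is Cauchy-complete, and let Φ ⊣ Ψ be an adjunction from (Y,B). For each y ∈ Y the pair (y°Ψ, Φy) is Cauchy, because
$$1\le y^\circ By\le y^\circ\Psi\Phi y,\qquad \Phi yy^\circ\Psi\le\Phi\Psi\le A.$$
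Choose a point x = f(y) to which it converges. We now argue as in Lemma 1. Substituting each convergence inequality into 1 ≤ y°ΨΦy gives
$$1\le x^\circ A\Phi y\le x^\circ\Phi y,\qquad 1\le y^\circ\Psi Ax\le y^\circ\Psi x.$$
So every member of Φ contains (y,f(y)) and every member of Ψ contains (f(y),y). As this holds for all y, we have f ≤ Φ and f° ≤ Ψ. Therefore
$$Af\le A\Phi\le\Phi,\qquad \Phi f^\circ\le\Phi\Psi\le A,$$
$$f^\circ A\le\Psi A\le\Psi,\qquad f\Psi\le\Phi\Psi\le A.$$
By (1), Φ = Af and Ψ = f°A. Finally B ≤ ΨΦ ≤ f°Af, so f is uniformly continuous. ∎

## 7. Complement: strict topological theories

This section is not needed for Theorems A–C. The later papers [HT1, H2, CH2] work with a *strict topological theory* (T,V,ξ) in the sense of [H1], and do not assume (H). Lemma 1 gives completeness of V in that setting too, without presheaves and without T1 = 1.

We need only the following basic properties of such a theory, established in [H1] and recalled in [H2, §1]. The map ξ is a T-algebra structure. The formula
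$$Tr(\mathfrak x,\mathfrak y)=\bigvee\{\xi(T_0r(\mathfrak w)):\mathfrak w\in T(X\times Y),\ T\pi_1(\mathfrak w)=\mathfrak x,\ T\pi_2(\mathfrak w)=\mathfrak y\} \tag{7}$$
defines a lax extension that preserves composition. Here T₀r denotes T applied to the map r: X×Y → V. Finally, a = hom·ξ makes V a (T,V)-category.

**Proposition 3.** *For every strict topological theory, (V,a) is Lawvere-complete.*

*Proof.* For a map g: Z → V, write [g]: 1 ⇸ Z for the corresponding matrix. Let t: 1 ⇸ T1 be the matrix with constant value k. Then (7) gives [ξ·Tg] = T[g]·t.

Given an adjunction φ ⊣ ψ, let f(y) be the element s of (6), so that [f] = ψ[ξ]. The first inequality of (5) again holds by definition. For the second, compute
$$[\xi\cdot Tf]=T\psi\cdot T[\xi]\cdot t=T\psi\cdot[\xi\cdot T\xi]=T\psi\cdot[\xi m]=\hat\psi\,[\xi].$$
The counit now gives $\varphi[\xi\cdot Tf]\le a[\xi]\le[1_V]$, which says that φ ≤ a·Tf. By naturality of m and (1),
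$$\hat\varphi\le Ta\cdot TTf\cdot m^\circ\le\hat a\cdot Tf.$$
Evaluating at $\dot y$ gives the second inequality of (5). Apply Lemma 1. ∎
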